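# Rigidity of the partition algebra and of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hecke and BMW algebras are quantum analogues of the symmetric group algebra and the Brauer algebra. We show that the partition algebra has no analogue of this kind. For $n\ge5$, every fusion category with the Bratteli diagram of the $\mathfrak S_n$ partition algebras is $\operatorname{Rep}\mathfrak S_n$. In particular, the Kronecker coefficients determine $\operatorname{Rep}\mathfrak S_n$. A local version covers non-integer parameters. For subfactors, we classify all planar algebras with box dimensions $1,2,5,15,52,\le203$, and we show that every 5-transitive group–subgroup planar algebra is determined by its principal graph.

## 1. Introduction

Halverson and Thiem [HT] start from the chain $\mathbb C\mathfrak S_r\subset B_r(n)\subset P_r(n)$ of centralizer algebras on tensor space. Quantum groups deform the first two terms, and they ask for a $q$-analogue of the third. Lacking a coproduct on the Hecke algebra $H_n(q)$, they replace tensor powers by iterated Harish-Chandra restriction and induction. The resulting algebras $Q_r(n,q)$ have the same Bratteli diagram as $P_r(n)$.

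A tower of semisimple complex algebras is determined by its Bratteli diagram. What makes the Hecke and BMW algebras true deformations is their tensor product. The underlying question is therefore whether a *new tensor category* can have the Bratteli diagram of the partition algebras.

All tensor categories below are $\mathbb C$-linear, semisimple and rigid, with simple unit $\mathbf 1$ and finite-dimensional Hom spaces. We write $X^k$ for $X^{\otimes k}$.

**Theorem A.** *Let $n\ge5$. Let $\mathcal C$ be a fusion category with simple objects $L_\lambda$ ($\lambda\vdash n$), where $L_{(n)}=\mathbf 1$. Suppose some object $X$ satisfies*
$$L_\lambda\otimes X\cong\bigoplus_{\mu=\lambda-\square}\ \bigoplus_{\nu=\mu+\square}L_\nu\qquad\text{for all }\lambda .$$
*Then there is a tensor equivalence $\operatorname{Rep}\mathfrak S_n\to\mathcal C$ taking $\mathbb C^n$ to $X$.*

No braiding, pivotal structure or unitarity is assumed. For $n\ge5$ this has three consequences.

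- The Grothendieck ring of $\mathfrak S_n$ comes from exactly one fusion category. This fails for $n=3$ [O, Theorem 1.1].
- Every semisimple quasi-Hopf algebra with that Grothendieck ring is twist equivalent to $\mathbb C\mathfrak S_n$.
- Suppose a rigid tensor product on the unipotent representations of $\mathrm{GL}_n(\mathbb F_q)$, or on modules over a semisimple $H_n(q)$, has the trivial module as unit. If it realizes restriction followed by induction as tensoring with an object, then the category is $\operatorname{Rep}\mathfrak S_n$, whatever $q$ is.

A quantum analogue might match the partition algebras only in a stable range, with a non-integer parameter. The next theorem uses only the first three levels of the tower. Consider the following condition on a simple object $V$.

**(H)** $V^2=\mathbf 1\oplus V\oplus A\oplus B$ with four non-isomorphic simple summands, and each of $A,B$ occurs three times in $V^3$.

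Put $X=\mathbf 1\oplus V$. The half-integer levels $P_{r+1/2}$ of the tower come from a Frobenius algebra structure on $X$. Let $\mathrm{Par}(t)$ be the partition category, whose endomorphism algebras are the $P_r(t)$. Recall that $\dim P_3(t)=203$.

**Theorem B.** *Let $\mathcal C$ be spherical, let $V$ satisfy (H), and suppose $X$ is a Frobenius algebra. Assume that $t=\dim X$ is not in $[0,4]\cup\{(3\pm\sqrt{-3})/2\}$. Then one of the following holds.*

1. *$\dim A=\dim B$ and $t=(5+\sqrt{13})/2$.*
2. *$\dim B-\dim A=\pm1$.*

*In case 2, if $\dim\operatorname{End}(X^3)\le203$, there is a trace-preserving monoidal functor $\mathrm{Par}(t)\to\mathcal C$ taking the generating algebra to $X$.*

The trace form on $P_r(t)$ is nondegenerate for $t\notin\{0,\dots,2r-1\}$. For such $t$, the functor identifies $P_r(t)$ with $\operatorname{End}(X^r)$ whenever their dimensions agree. If this holds for all $r$, then $X$ generates Deligne's category $\operatorname{Rep}\mathfrak S_t$.

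For a 2-transitive group $G$, let $G_1$ and $G_{12}$ be the stabilizers of one and two points. Let $\Gamma_G$ be the principal graph of the subfactor of $G_1<G$ whose odd vertices are $\operatorname{Irr}G_1$ and whose even vertices are $\operatorname{Irr}G_1\sqcup\operatorname{Irr}G_{12}$. Below, the *chirality* is the eigenvalue of rotation on the complement of Temperley–Lieb in $\mathcal P_4$.

**Theorem C.** *Let $\mathcal P$ be a subfactor planar algebra with $\dim\mathcal P_k=1,2,5,15,52$ for $k=1,\dots,5$. Up to duality, the following hold.*

*(a) If the chirality is not $+1$, then $\mathcal P$ is the Haagerup planar algebra.*

*(b) If the chirality is $+1$ and $\dim\mathcal P_6\le203$, then $\mathcal P$ comes from $\mathfrak S_{n-1}<\mathfrak S_n$ with $n\ge5$, or from $\mathfrak A_{n-1}<\mathfrak A_n$ with $n\ge8$.*

*(c) If $\mathcal P$ has principal graph $\Gamma_G$ for a 5-transitive group $G$, then $\mathcal P$ comes from $G_1<G$.*

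No bound on the index or depth is assumed. Only parts (b) and (c) use the classification of finite simple groups, through the list of 5-transitive groups.

**Previous work.** Kazhdan–Wenzl [KW] and Tuba–Wenzl [TW] reconstructed quantum groups of classical type from their fusion rules. For $\mathfrak S_n$, Ocneanu rigidity [ENO] gives finitely many categories for each $n$, and [EN] studies these fusion rules in connection with solvability. Morrison, Peters and Snyder [MPS] recover $\operatorname{Rep}\mathfrak S_t$ in their classification of small *braided* trivalent categories. Here the braiding has to be constructed.

Jones [J] observed that the Haagerup and partition planar algebras have the same graphs to depth five, with opposite chiralities. He also related the chirality to $\dim A/\dim B$. Proposition 2 below is a version of that result without positivity. Subfactors of index 5 were classified in [IMPPS]. Izumi [I] showed that the principal graph determines the subfactor for a class of groups including all sharply $k$-transitive groups with $k=2,3,4$. Theorem C(c) determines the planar algebra for every $k\ge5$. To my knowledge Theorems A and C, and Theorem B beyond Proposition 2, are new.

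## 2. Diagrams

Let $\mathcal C$ be spherical and let $V$ satisfy (H). Write $d_L=\dim L$, which is nonzero for simple $L$, and put $d=d_V$. The algebra $\operatorname{End}(V^2)$ has a basis of idempotents $e_{\mathbf 1},e_V,e_A,e_B$.

The object $V$ is self-dual, and $\operatorname{Hom}(\mathbf 1,V^3)$ is spanned by a trivalent vertex. Let $\zeta$ be its rotation eigenvalue. The theta graph is nonzero by semisimplicity, and a half-turn multiplies it by the cube of the Frobenius–Schur indicator of $V$. So this indicator is $1$, and we may use unoriented strands.

Let $\rho$ be the one-click rotation of $\operatorname{End}(V^2)$. Then
$$\operatorname{tr}(\rho(x)y)=\operatorname{tr}(x\rho(y)).\tag{1}$$
Put $E=\rho(1)=\cup\cap=de_{\mathbf 1}$, $I=e_V$ and $H=\rho(I)$. By (1), $He_{\mathbf 1}=e_{\mathbf 1}$.

When $\zeta=1$, view the vertex as maps $Y:V\to V^2$ and $Y^*:V^2\to V$, normalized by $Y^*Y=1$. A star only denotes an upside-down diagram. The map $Y_i$ splits strand $i$. For $x\in\operatorname{End}(V^2)$, the map $x_i$ acts on strands $i,i+1$.

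**Lemma 1.** *$X$ has a Frobenius algebra structure if and only if $\zeta=1$, $d\neq1$, and*
$$H=I+a(1-E),\qquad a=-1/(d-1).\tag{2}$$
*The algebra is then unique up to isomorphism.*

*Proof.* The counit is a nonzero multiple of the projection to $\mathbf 1$. By nondegeneracy, after rescaling $V$ the product on $V^2$ is $\cap+y$ with $y:V^2\to V$. Associativity says
$$\cap(y\otimes1)=\cap(1\otimes y),\qquad \cap\otimes1+y(y\otimes1)=1\otimes\cap+y(1\otimes y).$$
The second equation forces $y\ne0$, and the first then says $\zeta=1$. With $y=cY^*$, the second reads $E+c^2I=1+c^2H$. Multiplying by $e_{\mathbf 1}$ gives $c^2=d-1$, and the sign of $c$ is absorbed by $-1_V$. Conversely, these formulas define a Frobenius algebra. ∎

The conditions of Lemma 1 hold whenever $\zeta=1$ and $\rho$ has trace 2, since $I-H$ is then a multiple of $1-E$. These two invariants are discrete. So the Frobenius hypothesis persists in any continuous family of spherical categories satisfying (H) that passes through $\operatorname{Rep}\mathfrak S_t$.

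**Notation for Sections 3–5.** Assume the hypotheses of Theorem B. Put
$$u=t-2,\quad a=-1/u,\quad m=1-a^2,\quad \mu=a/m,\quad D=u^2+u-1,\quad D'=u^2-u-1 .$$
Then
$$d_A+d_B=D,\qquad m-a=a^2D,\qquad m+a=a^2D',\qquad 1-\mu=\mu aD .$$
The hypothesis on $t$ says that $u\notin[-2,2]$ and $u^2+u+1\ne0$. In particular $m,D,D',D\pm1,D'\pm1$ are nonzero.

Let $f=e_A+e_B$. Then $Y_1^*Y_2=Y_2^*Y_1=H$ and $Hf=af$. Rotating (2) gives
$$Q:=Y_1Y-a(\cup\otimes1)=Y_2Y-a(1\otimes\cup).\tag{3}$$

The spaces $W_L=\operatorname{Hom}(L,V^3)$ for $L=\mathbf 1,V,A,B$ have dimensions $1,4,3,3$. Write $\operatorname{End}(V^3)=\bigoplus_L\operatorname{End}(W_L)\oplus N$. Let $z$ be the unit of the semisimple algebra $N$, and put $\operatorname{tr}_Nx=\operatorname{tr}(zx)$. Then
$$\operatorname{tr}_Nx=\operatorname{tr}x-\sum_Ld_L\operatorname{Tr}(x|W_L).\tag{4}$$
In particular $\operatorname{tr}_N1=u^3-4u-1$. Counting summands gives $\dim\operatorname{End}(X^3)=197+\dim N$.

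For $L\in\{A,B\}$, fix an inclusion $j:L\to V^2$ and put $v_i=Y_ij$. Since $m\ne0$,
$$W_L=\langle v_1,v_2\rangle\oplus\ell_L,$$
where $\ell_L$ is the line killed by $Y_1^*$ and $Y_2^*$.

## 3. Five boundary points

By (2), the span of $1,E,I$ is stable under $\rho$. Its orthogonal complement for the trace form is spanned by
$$S=\lambda_Ae_A+\lambda_Be_B,\qquad \lambda_Ad_A+\lambda_Bd_B=0,\qquad\lambda_A\lambda_B=-1 .$$
Hence $\rho(S)=\omega S$ with $\omega^4=1$. As $D\neq0$, we have $\lambda_A\ne\lambda_B$. With $\gamma=\lambda_A+\lambda_B$,
$$S^2=f+\gamma S,\qquad d_A\lambda_A^2=d_B,\qquad d_B\lambda_B^2=d_A .$$

Because $S$ is a rotation eigenvector, a cap or a vertex on any two adjacent legs kills it. A rung across two adjacent legs multiplies it by $a$, so $Y_1^*S_2Y_1=Y_2^*S_1Y_2=aS$. Also $f_1Y_2f=(Y_2-aY_1)f$, and symmetrically.

Define maps $V^2\to V^3$ by
$$U_1=S_1Y_2f-\mu(Y_2-aY_1)S,\qquad U_2=S_2Y_1f-\mu(Y_1-aY_2)S,$$
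and let $U_i^*$ be the upside-down expressions. Put $\Theta=Y_1^*S_2S_1Y_2$ and $\Theta'=Y_2^*S_1S_2Y_1$. The rules above give $Y_k^*U_i=0=U_i^*Y_k$ and
$$U_i^*U_i=mf+\gamma aS-\mu aS^2,\qquad U_2^*U_1=\Theta f+\mu a^2S^2,\qquad U_1^*U_2=\Theta'f+\mu a^2S^2 .$$

On $L\in\{A,B\}$, write the eigenvalues of these three operators as $(1-\mu)/d_L$ times $p_L,\xi_L,\xi'_L$ respectively. The first formula gives
$$p_A=md_A+ad_B,\qquad p_B=md_B+ad_A .$$
Both $U_1j$ and $U_2j$ lie on the line $\ell_L$, so
$$\xi_L\xi_L'=p_L^2.\tag{5}$$

We have $\Theta\cup=0$ because $Y_2\cup=Y_1\cup$. Also $\operatorname{tr}\Theta=0$, because closing the left strand puts a vertex on two adjacent legs of $S_1$. By (3),
$$\operatorname{tr}(\Theta I)=a^2\operatorname{tr}\big((\cap\otimes1)S_2S_1(1\otimes\cup)\big)=a^2\operatorname{tr}(S\rho(S))=a^2\omega D,$$
where we choose the direction of $\rho$ to make the middle equality hold. Thus $\operatorname{tr}(\Theta f)=-a^2\omega D$. The same holds for $\Theta'$ with $\omega^{-1}$ in place of $\omega$. Therefore
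$$\xi_A+\xi_B=a-\omega m,\qquad \xi'_A+\xi'_B=a-\omega^{-1}m.\tag{6}$$
Since $\operatorname{tr}S^3=\gamma D$, we also have
$$\operatorname{tr}(\Theta S)=(1-\mu)(\lambda_A\xi_A+\lambda_B\xi_B-a\gamma),\tag{7}$$
and likewise for $\Theta'$ and $\xi'$.

Turning the picture of $\Theta$ gives $\rho(\Theta)=\omega^2\Theta'$ and $\rho^2(\Theta)=\Theta$. If $\omega=\pm1$, then (1) yields
$$\operatorname{tr}(\Theta'S)=\omega\operatorname{tr}(\Theta S).\tag{8}$$

**Proposition 2.** *Either $\omega=-1$ and $d_A=d_B$, or $\omega=1$ and $d_B-d_A=\pm1$. In the second case, label so that $d_B=d_A+1$. Then $U_2=U_1(e_A-e_B)$, and $U_1j\neq0$ for $L=A,B$.*

*Proof.* Suppose $\omega=\pm i$. The duality map $\rho^2$ sends $S$ to $-S$, so it exchanges $e_A$ and $e_B$. Hence $d_A=d_B$, $\xi_A=\xi_B$ and $\xi_A'=\xi_B'$. Equations (5) and (6) give $a^2+m^2=(m+a)^2D^2$, which is
$$u^2(u^2-1)(u^4-5u^2+5)=0 .$$
All roots lie in $[-2,2]$, a contradiction.

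Suppose $\omega=-1$. Subtracting the two equations (5) and using (6) gives
$$\xi_A+\xi_A'=m+a+D(m-a)(d_A-d_B),$$
and symmetrically for $B$. By (7) and (8), $\sum_L\lambda_L(\xi_L+\xi_L')=2a\gamma$. Since $(\lambda_A-\lambda_B)(d_A-d_B)=-\gamma D$, this becomes $\gamma(m-a)(1-D^2)=0$. So $\gamma=0$ and $d_A=d_B$.

Suppose $\omega=1$. Equations (6)–(8) give $\xi_L=\xi_L'$, so $\xi_L=\eta_Lp_L$ with $\eta_L=\pm1$. If the signs agree, (6) gives $D'=\pm1$, which is excluded. So they differ, and (6) gives $d_B-d_A=\eta_A$. Label so that $\eta_A=1$. Then
$$p_A=\frac{(u+1)(u-2)D}{2u^2},\qquad p_B=\frac{(u-1)D}{2u}$$
are nonzero. Hence $U_1j$ spans $\ell_L$ and $U_2j=\eta_LU_1j$. ∎

## 4. Chirality $-1$ forces the Haagerup index

**Proposition 3.** *If $\omega=-1$, then $t=(5+\sqrt{13})/2$.*

*Proof.* We evaluate $Y_2^*S_1S_3Y_2$ in $N$ in two ways.

Take $S=e_A-e_B$, so $S^2=f$. Here $p_A=p_B=(m+a)D/2\ne0$. Therefore
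$$U_2=U_1T,\qquad U_1^*=TU_2^*,\qquad T=\eta_Ae_A+\eta_Be_B,$$
where $\xi_L'=\eta_Lp_L$ and $\xi_L=p_L/\eta_L$. By (6), both $\eta_A+\eta_B$ and $\eta_A^{-1}+\eta_B^{-1}$ equal $2/D$. So $\eta_A\eta_B=1$, and on the image of $f$,
$$T^{\pm1}=(f\pm\sigma S)/D,\qquad\sigma^2=1-D^2\neq0 .$$

Put $\nu=\mu\sigma$ and $R=\mu S(a+T)=(\nu f+S)/D$. We record that
$$\nu\sigma=1+dD,\qquad \nu^2-1=-\frac{D(u^2+u+1)}{u^2-1}\ne0 .$$

Let $\widetilde Y_i=Y_i-aY_2:V^3\to V^4$ for $i=1,3$. The two relations between the $U$'s rearrange to
$$S_3Y_2z=(aY_2S_2+S_2\widetilde Y_3T_2-\widetilde Y_3R_2)z,\tag{9}$$
$$zY_2^*S_1=z(aS_1Y_2^*+T_1\widetilde Y_1^*S_2-R_1\widetilde Y_1^*).\tag{10}$$

The central idempotent $z$ kills every map that factors through $V^2$, including $Y_1^*Y_3$. Also $H_iz=az$. It follows that
$$Y_2^*\widetilde Y_3z=0,\qquad z\widetilde Y_1^*Y_2=0,\qquad f_2\widetilde Y_3z=\widetilde Y_3z,\qquad \widetilde Y_1^*\widetilde Y_3z=-a^2z .$$

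Let $h=Y_1^*S_2Y_3z=\widetilde Y_1^*S_2\widetilde Y_3z$. Applying $Y_1^*$ to (9) gives
$$aS_2=a^2S_2+hT_2+a^2R_2\quad\text{in }N,$$
so $h=-a^2\nu$. Multiplying (10) by (9) now gives, in $N$,
$$\begin{aligned}Y_2^*S_1S_3Y_2&=a^2\big[S_1S_2-T_1T_2-R_1R_2+\nu(T_1R_2+R_1T_2)\big]\\&=\frac{a^2}{D^2}\Big[(\nu^2-1)\big(1+\sigma(S_1+S_2)\big)+2\sigma^2(\mu-1)S_1S_2\Big].\end{aligned}$$

The mirror-image computation evaluates $Y_2^*S_3S_1Y_2$. It exchanges the indices $1,2$ in the result and replaces $T$ by $T^{-1}$, that is, $\sigma$ by $-\sigma$. Since $S_1S_3=S_3S_1$,
$$(\nu^2-1)(S_1+S_2)+\sigma(\mu-1)(S_1S_2-S_2S_1)=0\quad\text{in }N.$$
Multiply by $S_1$ and take the trace. This gives
$$\operatorname{tr}_N(1+S_1S_2)=0.\tag{11}$$

We compute the same trace from (4). First, $\operatorname{tr}(S_1S_2)=0$, and $S_1$ kills $W_{\mathbf 1}$.

On $W_V\cong\operatorname{End}(V^2)$, the operator $S_1$ is multiplication by $S$, and $S_2$ is its conjugate by $\rho$. We have $f\rho(f)=f/(ud)$. So $S_1S_2$ has image $\langle f,S\rangle$ and acts there by $-1/(ud)$. Its trace is $-2/(ud)$.

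On $W_L$ with $L=A,B$, use the basis $v_1,v_2,w=U_1j$. Write $\lambda=\lambda_L$ and $\eta=\eta_L$. Then $S_1v_1=S_2v_2=0$ and
$$\begin{aligned}S_1v_2&=\mu\lambda(v_2-av_1)+w,& S_1w&=(1-\mu^2)(v_2-av_1)-\mu\lambda w,\\ S_2v_1&=\mu\lambda(v_1-av_2)+\eta w,& S_2w&=\eta^{-1}(1-\mu^2)(v_1-av_2)-\mu\lambda w.\end{aligned}$$
Since $\eta+\eta^{-1}=2/D$, the trace of $S_1S_2$ on $W_L$ is
$$\mu^2(1+a^2)-\frac{2a(1-\mu^2)}D=\frac{u+2}{u(u^2-1)} .$$

Thus $\operatorname{tr}_N(S_1S_2)=-(u^2+u+1)/(u^2-1)$, and (11) becomes
$$\frac{uD(u^2-u-3)}{u^2-1}=0 .$$
The only root outside $[-2,2]$ is $u=(1+\sqrt{13})/2$. ∎

At this root $\operatorname{tr}_N1=2$, matching the two nontrivial invertible objects of the Haagerup category.

## 5. Chirality $+1$ gives a crossing

Assume $\omega=1$ and $d_B=d_A+1$, so $d_B=d(d-1)/2$. Put $s=1-2e_B$.

**Lemma 4.** *We have $s^2=1$, $s\cup=\cup$, $sY=Y$, $\rho(s)=s$, and*
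$$s_2Y_1=s_1Y_2s.\tag{12}$$

*Proof.* The first three statements are clear. By (2),
$$\rho(f)-f=\frac{D}{d(d-1)}(E-1).$$
Since $e_B-(d_B/D)f$ is a multiple of $S$, we get $\rho(e_B)-e_B=(E-1)/2$. Hence $\rho(s)=s$. Equivalently, $s_2(\cup\otimes1)=s_1(1\otimes\cup)$.

We check (12) on each summand of $V^2$. On $\cup$, both sides give the trivalent vertex. By (3), both $s_i$ fix $Q$. So on $Y$, both sides give $Q+as_2(\cup\otimes1)$.

Now let $L=A$ or $B$, and put $\delta=(s_2Y_1-s_1Y_2s)j$. We have
$$Y_1^*s_2Y_1=Y_2^*s_1Y_2=\rho(Hs)=H+a(s-1),$$
which equals $as$ on the image of $f$. It follows that $Y_1^*\delta=Y_2^*\delta=0$, so $\delta\in\ell_L$.

On the other hand, $s$ is a multiple of $S$ plus a combination of $1,E,I$. So modulo $\langle v_1,v_2\rangle$, the vector $\delta$ is a multiple of $(U_2-U_1s)j$. This is zero by Proposition 2. Hence $\delta=0$. ∎

Drawn as a crossing, $s$ satisfies the first two Reidemeister moves, and a strand slides past cups, caps and vertices. It remains to prove the braid relation.

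**Proposition 5.** *If $\dim N\le6$, then $s_1s_2s_1=s_2s_1s_2$.*

*Proof.* Put $c=s_1s_2$. We must show $c^3=1$. By Lemma 4, $c$ acts as follows.

- It fixes $W_{\mathbf 1}$.
- On $W_V$ it fixes $Q$ and cyclically permutes $\cup\otimes1$, $1\otimes\cup$, $s_2(\cup\otimes1)$. These four vectors form a basis.
- On $W_A$ and $W_B$ it cyclically permutes the basis $Y_1j$, $Y_2sj$, $s_2Y_1j$.

So $c^3=1$ outside $N$.

The first two Reidemeister moves give $\operatorname{tr}s_1=d^2$ and $\operatorname{tr}c=\operatorname{tr}c^2=d$. For the last equality, closing the left strand of $s_1s_2s_1$ creates a bigon, and removing it leaves the identity with one curl. The traces of $s_1$ on the four spaces $W_L$ are $1,2,1,1$. By (4),
$$\operatorname{tr}_Nc=\operatorname{tr}_Nc^2=-1,\qquad \operatorname{tr}_Ns_1=-d\neq0,\qquad \operatorname{tr}_N(1-c)=u(u^2-4)\ne0 .$$

In particular $c^2\ne1$ in $N$, so $s_1$ and $s_2$ do not commute there. Thus $N=M_2(\mathbb C)\oplus\mathbb C^k$ with $k\le2$. On the matrix block, each $s_i$ has trace $0$ and $\det c=1$.

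A half-turn is a trace-preserving anti-automorphism of $N$ that exchanges $s_1$ and $s_2$. Suppose $s_1=-s_2$ on a one-dimensional block. The half-turn then produces a second such block, with the same weight and the opposite value of $s_1$. As $k\le2$, this gives $\operatorname{tr}_Ns_1=0$, a contradiction. So $c=1$ on every one-dimensional block.

Let $\theta$ be the matrix trace of $c$ on $M_2(\mathbb C)$. From $\operatorname{tr}_N(1-c)\neq0$ we get $\theta\ne2$. From $\operatorname{tr}_N(c^2-c)=0$ we get $\theta^2-\theta-2=0$. Hence $\theta=-1$ and $c^3=1$. ∎

**Proof of Theorem B.** The dichotomy follows from Propositions 2 and 3. In case 2, the dimension bound says $\dim N\le6$, so the braid relation holds.

Given the braid relation, Lemma 4 shows that $s$ defines a symmetric braiding on the additive monoidal subcategory generated by $\cup,\cap,Y,s$. There the algebra $X$ of Lemma 1 is commutative. Take its counit to be $t$ times the projection to $\mathbf 1$. Then multiplication composed with comultiplication is $(1+d)/t=1$.

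The category $\mathrm{Par}(t)$ is the free linear symmetric monoidal category on such a special commutative Frobenius algebra of dimension $t$ ([De, §8], [C, Theorem 2.1]). This gives the functor. It preserves traces because the Frobenius form is symmetric for the given spherical structure. ∎

**Lemma 6.** *Suppose the braid relation holds and every nonzero object of $\mathcal C$ has positive dimension. Then $t$ is an integer $n$, and the functor above induces a tensor functor $\operatorname{Rep}\mathfrak S_n\to\mathcal C$.*

*Proof.* The idempotent of $P_k(t)$ that imposes "all $k$ indices are distinct" has trace $t(t-1)\cdots(t-k+1)$. These traces must be nonnegative, so $t=n$ is an integer. The idempotent for $k=n+1$ then has trace zero and maps to zero.

The functor $\mathrm{Par}(n)\to\operatorname{Rep}\mathfrak S_n$ is full. Its kernel is spanned by the orbit-basis elements with more than $n$ blocks [HR, Theorem 3.6], and these lie in the tensor ideal generated by that idempotent. Passing to direct summands gives the claim. ∎

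## 6. Proof of Theorem A

The task is to construct the algebra structure on $X$. We use an object of the Drinfeld center that plays the role of the class of transpositions.

By Perron–Frobenius, $\operatorname{FPdim}L_\lambda$ is the degree of the character $\chi^\lambda$. So $\mathcal C$ is integral, and it has a spherical structure with these dimensions [ENO, Propositions 8.23 and 8.24]. Condition (H) holds for $V=L_{(n-1,1)}$, $A=L_{(n-2,2)}$ and $B=L_{(n-2,1,1)}$. Here
$$d=n-1\ge4,\qquad d_A=\tfrac12(d+1)(d-2),\qquad d_B=\tfrac12d(d-1).$$
Since $d_A\ne d_B$, both $A$ and $B$ are self-dual. Hence $\rho^2=1$, and $\rho$ preserves the trace form. Sums below run over $L=\mathbf 1,V,A,B$ unless stated otherwise.

**Step 1: a character.** Define $\chi(L_\lambda)$ to be the value of $\chi^\lambda$ on a transposition. Transpositions form the only class with $n-2$ fixed points. So, up to a scalar, $\chi$ is the only functional on the Grothendieck ring $K(\mathcal C)$ with $\chi(xX)=(n-2)\chi(x)$.

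For each $y$, the functional $x\mapsto\chi(yx)$ has the same property. Hence $\chi$ is a ring homomorphism. It is real, so $\chi(L^*)=\chi(L)$. Its values on $V,A,B$ are
$$d-2,\qquad\tfrac12(d-2)(d-3),\qquad\tfrac12(d-1)(d-4).$$

**Step 2: a central object.** Ostrik [O, Theorem 2.13] attaches to $\chi$ a simple object $Z$ of the Drinfeld center with
$$\dim\operatorname{Hom}_{\mathcal C}(\mathbf 1,Z)=1,\qquad \dim Z=\frac{\dim\mathcal C}{\sum_{\lambda}\chi(L_\lambda)^2}=\frac{n!}{2(n-2)!}=\binom n2 .$$
It is characterized by the property that a loop labelled by a central object $U$ and linked with a $Z$-strand acts as $\chi(U)$.

Let $\beta_L:L\otimes Z\to Z\otimes L$ be the half-braiding. Choose $i:\mathbf 1\to Z$ and $p:Z\to\mathbf 1$ in $\mathcal C$ with $pi=1$. Put
$$\Omega_L=(p\otimes1)\beta_L(1\otimes i)\in\operatorname{End}(L).$$
Then $\operatorname{tr}\Omega_L$ is the scalar by which an $L$-loop around $i$ acts on the line $\operatorname{Hom}(\mathbf 1,Z)$. Nested loops multiply, so $L\mapsto\operatorname{tr}\Omega_L$ is a character of $K(\mathcal C)$.

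Sliding $i$ through a linked central loop shows that this character agrees with $\chi$ on central objects. These span the center of $K(\mathcal C)\otimes\mathbb C$ [ENO, Lemma 8.49], so the two characters are equal. By naturality,
$$\Omega:=\Omega_{V^2}=\sum_L\frac{\chi(L)}{d_L}e_L .$$
Since $\beta_{V^2}=(\beta_V\otimes1)(1\otimes\beta_V)$, the diagram of $\Omega$ consists of two vertical strands joined by a $Z$-rung. Therefore **$\rho(\Omega)$ factors through $Z$**.

**Step 3: $B$ does not occur in $Z$.** Suppose it does. The complement of $\mathbf 1\oplus B$ in $Z$ has dimension $d-1$, so it contains neither $V$ nor $A$. Thus $\rho(\Omega)=b_0e_{\mathbf 1}+b_1e_B$.

Pairing with $E$ and with $1$ gives $b_0=(d-2)^2/d$ and $b_1=8/d^2$. The identity $\operatorname{tr}\Omega^2-b_0^2=b_1^2d_B$ then reads
$$\frac{4(d-1)(d+4)}{d^2(d+1)}=\frac{32(d-1)}{d^3}.$$
This says $d^2-4d-8=0$, which has no integer root.

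**Step 4: the rotation.** Write $x=\rho(e_B)=\sum x_Le_L$. By (1) and Steps 2 and 3,
$$x_{\mathbf 1}=\frac{d-1}2,\qquad\sum x_Ld_L=0,\qquad\sum x_L\chi(L)=0,\qquad\sum x_L^2d_L=d_B .$$
The linear equations give
$$(x_V,x_A,x_B)=\left(-\tfrac12,-\tfrac12,\tfrac12\right)+r\left(-1,\tfrac d{d-2},-1\right).$$
The quadratic equation gives $r=0$ or $r=(d-2)/(d+1)$.

Write $H=e_{\mathbf 1}+h_Ve_V+h_Ae_A+h_Be_B$. Again by (1),
$$h_Bd_B=x_Vd,\qquad\operatorname{tr}H=0,\qquad\operatorname{tr}(Hx)=0,\qquad\operatorname{tr}H^2=d .$$
If $r\neq0$, the three linear equations determine $H$. If $r=0$, they leave a line, which meets the quadric in two points. The possibilities are listed below, with $\Delta=1-h_A-h_B+(d+1)h_Ah_B$.

| Case | $h_V$ | $h_A$ | $h_B$ | $\Delta$ |
|---|---|---|---|---|
| (i) $r=0$ | $\frac{d-2}{d-1}$ | $-\frac1{d-1}$ | $-\frac1{d-1}$ | not needed |
| (ii) $r=0$ | $-\frac{d(d-2)}{(d-1)(d+2)}$ | $\frac{3d-2}{(d-1)(d+2)}$ | $-\frac1{d-1}$ | $\frac{d(d^2-5d+2)}{(d-1)^2(d+2)}$ |
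| (iii) $r\ne0$ | $\frac{d-2}{d+1}$ | $\frac1{d+1}$ | $-\frac3{d+1}$ | $\frac d{d+1}$ |

In every case $\operatorname{tr}(HI)=dh_V\neq0$, so the tetrahedron is nonzero. Turning the tetrahedron about a vertex multiplies it by $\zeta^{\pm1}$. Hence $\zeta=1$.

In cases (ii) and (iii) we have $h_A\ne h_B$, so $1,E,I,H$ is a basis of $\operatorname{End}(V^2)$. The diagram $H^2$ is a square with four legs, so it is rotation invariant. As in [MPS], this forces
$$H^2=c_1(I+H)+c_2(1+E).$$
Evaluating on $A$ and $B$ gives $c_1=h_A+h_B$ and $c_2=-h_Ah_B$. Evaluating on $\mathbf 1$ then gives $\Delta=0$. By the table, this is impossible for an integer $d\ge4$. So case (i) holds, and it is exactly relation (2).

**Step 5: conclusion.** By Lemma 1, $X$ is a Frobenius algebra of dimension $n\ge5$. The fusion rule gives $\dim\operatorname{End}(X^3)\le203$. Theorem B and Lemma 6 therefore give a tensor functor $\operatorname{Rep}\mathfrak S_n\to\mathcal C$ with $\mathbb C^n\mapsto X$.

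A tensor functor between fusion categories is faithful. The spaces $\operatorname{Hom}(X^k,X^l)$ have the same dimensions on both sides, and on both sides every simple object occurs in a power of $X$. Hence the functor is an equivalence. ∎

## 7. Proof of Theorem C

The dimensions $1,2,5,15,52$ determine the start of each principal graph. It is a path to depth 3, followed by two vertices at depth 4 and two at depth 5. Each of these four vertices has a single edge to the previous depth. Either the graph has two separate arms, or one vertex at depth 4 is univalent. In both cases its norm exceeds 2, so the index $t$ exceeds 4.

If one graph has a univalent vertex at depth 4, then the dimensions of the depth-4 vertices of the other graph differ by at most 1 ([MPPS, Theorem 3.5]; see also [Sn]). But a univalent vertex has dimension $u=t-2$ and its partner has dimension $u^2-1$. These differ by more than 1. So at least one graph has two arms.

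Let $\mathcal C$ be the corresponding even part, and let $X=\mathbf 1\oplus V$ be the Frobenius algebra of the subfactor. Then (H) holds, and $\omega$ is the chirality. The other graph records the restriction of $X$-bimodules to left $X$-modules.

**Part (a).** If $\omega\neq1$, Propositions 2 and 3 give $t=(5+\sqrt{13})/2$. The only irreducible subfactor planar algebras of this index are Temperley–Lieb and the Haagerup planar algebra with its dual [Ha, AH]. Temperley–Lieb has $\dim\mathcal P_4=14$. This proves (a).

From now on $\omega=1$, and $s$ is the crossing of Section 5. We need a second criterion for the braid relation.

**Lemma 7.** *If the braid relation fails, the bimodule graph has an even vertex of valence 2 and weight $t^2-5t+5$, where the root has weight 1.*

*Proof.* As left $X$-modules,
$$X\otimes V=X\oplus J,\qquad X\otimes A=J\oplus A',\qquad X\otimes B=J\oplus B',$$
with $X,J,A',B'$ distinct simple modules.

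As in $\alpha$-induction, we make $X\otimes V^k$ a bimodule by crossing the right-hand $X$ over $V^k$ and then multiplying. This needs only Lemma 4. The same lemma shows that $X\otimes U$ is a sub-bimodule of $X\otimes V^2$, where $U=A\oplus B$ is the image of $f$.

By commutativity, the multiplication $\pi:X\otimes V\to X$ is a bimodule map, with kernel $J$. Identify $X\otimes V^2$ with $(X\otimes V)\otimes_X(X\otimes V)$. The bimodule maps $\pi\otimes_X1$ and $1\otimes_X\pi$ restrict to elements of the space of left module maps
$$\operatorname{Hom}_X(X\otimes U,X\otimes V)=\operatorname{Hom}(U,X\otimes V).$$
They correspond to the inclusion $U\to V^2$ and to its composite with $s$, so they form a basis. Their common kernel is therefore a bimodule $M$ with underlying left module $A'\oplus B'$. By semisimplicity, $X\otimes U\cong J\oplus J\oplus M$ as bimodules.

If $M$ is simple, it is the required vertex, since its weight is $D-2u=t^2-5t+5$.

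Otherwise the bimodule endomorphisms of $X\otimes U$ form a space of dimension 6, as do its left module endomorphisms. Then $1\otimes sf$ commutes with the right action. Composing with the unit of $X$ gives $s_1s_2(sf)_1=(sf)_2s_1s_2$. By Lemma 4, the same identity holds with $1-f$ in place of $sf$. Adding the two gives the braid relation. ∎

**Lemma 8.** *If the braid relation holds, then $t=n$ is an integer and $\mathcal P$ comes from a 5-transitive group of degree $n$.*

*Proof.* Lemma 6 gives a tensor functor $F:\operatorname{Rep}\mathfrak S_n\to\mathcal C$. It is dominant because $X$ generates $\mathcal C$. By [BN, Proposition 6.1], $F$ is the free module functor of a commutative algebra $\Lambda$ in the Drinfeld center of $\operatorname{Rep}\mathfrak S_n$, with $\Lambda^{\mathfrak S_n}=\mathbb C$. We analyze $\Lambda$ following Davydov [Da].

Concretely, $\Lambda=\bigoplus_g\Lambda_g$ is an $\mathfrak S_n$-graded algebra with a compatible action, and $xy=g(y)x$ for $x\in\Lambda_g$. It is simple as an equivariant module over itself, so its radical is zero. The identity component $\Lambda_1$ is central. Hence $\Lambda_1=\operatorname{Fun}(\mathfrak S_n/G)$ for some subgroup $G$.

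The number of $G$-orbits on 5-tuples is
$$\dim\operatorname{Hom}\big((\mathbb C^n)^{\otimes5},\Lambda_1\big)\le\dim\operatorname{Hom}_{\mathcal C}(X^5,\mathbf 1)=52 .$$
So $G$ is 5-transitive. It is therefore $\mathfrak S_n$, $\mathfrak A_n$, $M_{12}$ or $M_{24}$ [DM, §7.3].

Let $p\in\Lambda_1$ be a primitive idempotent with stabilizer $G$. The algebra $p\Lambda$ is semisimple and graded, with identity component $\mathbb Cp$. Its trace form pairs degree $g$ with degree $g^{-1}$, so every nonzero homogeneous element is invertible. Thus $p\Lambda$ is a twisted group algebra of a subgroup $K$.

The commutation rule shows that $K\subset G$ and that $K$ acts on $p\Lambda$ by inner automorphisms. Also $K$ is normal in $G$. Since $(p\Lambda)^G=\mathbb C$, the group $G/K$ permutes the simple factors of $p\Lambda$ transitively. Hence $|K|=kl^2$, where $k$ divides $[G:K]$.

Suppose $K\ne1$. Then $[G:K]\le2$, and the largest prime at most $n$ is odd and divides $|K|$ exactly once. This follows from Bertrand's postulate for $\mathfrak S_n$ and $\mathfrak A_n$; for the Mathieu groups the primes are 11 and 23. It contradicts $|K|=kl^2$.

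So $K=1$, and $F$ is restriction to $G$. Thus $(\mathcal C,X)\simeq(\operatorname{Rep}G,\mathbb C^n)$. Every tensor equivalence of unitary fusion categories is isomorphic to a unitary one [R], so the subfactor planar algebras agree. ∎

**Part (b).** Apply Proposition 5 and Lemma 8. The bound $\dim\mathcal P_6\le203$ says that $n=5$ or $G$ is 6-transitive. This leaves the stated groups.

**Part (c).** Here $t$ is the degree $n$ of $G$, so $\omega=1$ by (a). The graph $\Gamma_G$ has a univalent vertex at depth 4, so it is the bimodule graph.

Its even vertices in $\operatorname{Irr}G_1$ are univalent. An even vertex $\psi\in\operatorname{Irr}G_{12}$ has weight $(n-1)\psi(1)$. Since $n^2-5n+5\equiv1\pmod{n-1}$, the vertex described in Lemma 7 does not exist. So the braid relation holds.

By Lemma 8, $\mathcal P$ comes from a 5-transitive group of degree $n$. Its order is the sum of the squares of the even weights, which is $|G|$. A 5-transitive group is determined by its degree and order, so this group is $G$. ∎

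## References

- [AH] M. Asaeda, U. Haagerup, *Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$*, Comm. Math. Phys. 202 (1999).
- [BN] A. Bruguières, S. Natale, *Exact sequences of tensor categories*, Int. Math. Res. Not. (2011).
- [C] J. Comes, *Jellyfish partition categories*, Algebr. Represent. Theory 23 (2020).
- [Da] A. Davydov, *Modular invariants for group-theoretical modular data I*, J. Algebra 323 (2010).
- [De] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, in Algebraic Groups and Homogeneous Spaces (2007).
- [DM] J. Dixon, B. Mortimer, *Permutation Groups*, Springer (1996).
- [EN] M. Escañuela González, S. Natale, *On fusion rules and solvability of a fusion category*, arXiv:1512.05727.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
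- [Ha] U. Haagerup, *Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$*, in Subfactors (Kyuzeso, 1993), World Scientific (1994).
- [HR] T. Halverson, A. Ram, *Partition algebras*, European J. Combin. 26 (2005).
- [HT] T. Halverson, N. Thiem, *$q$-Partition algebra combinatorics*, J. Combin. Theory Ser. A 117 (2010).
- [I] M. Izumi, *Group-subgroup subfactors revisited*, Quantum Topol. 15 (2024), 721–778.
- [IMPPS] Izumi, Morrison, Penneys, Peters, Snyder, *Subfactors of index exactly 5*, arXiv:1406.2389.
- [J] V. F. R. Jones, *Quadratic tangles in planar algebras*, Duke Math. J. 161 (2012).
- [KW] D. Kazhdan, H. Wenzl, *Reconstructing monoidal categories*, Adv. Soviet Math. 16 (1993).
- [MPPS] Morrison, Penneys, Peters, Snyder, *Subfactors of index less than 5, part 2: triple points*, Internat. J. Math. 23 (2012).
- [MPS] Morrison, Peters, Snyder, *Categories generated by a trivalent vertex*, Selecta Math. 23 (2017).
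- [O] V. Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015).
- [R] D. Reutter, *Uniqueness of unitary structure for unitarizable fusion categories*, Comm. Math. Phys. 397 (2023).
- [Sn] N. Snyder, *A rotational approach to triple point obstructions*, arXiv:1207.5090.
- [TW] I. Tuba, H. Wenzl, *On braided tensor categories of type BCD*, J. Reine Angew. Math. 581 (2005).
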